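\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title[Stable equivalences of tame algebras]{A short proof of the classification
of algebras of dihedral, semi-dihedral and quaternion type up to stable
equivalence of Morita type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou and Zimmermann's classification theorem for
Erdmann's tame symmetric algebras. The centre modulo the Reynolds ideal
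determines a list of integers. Outside two dihedral families, the Cartan
determinant is $2^{\ell-1}$ times their product, where $\ell$ is the number of
simple modules. The scalars of the dihedral algebras in characteristic two are
detected by derivations which do not preserve the radical.
\end{abstract}

\maketitle

\section*{Introduction}

The stable equivalences which arise in block theory are usually given by
bimodules. Following Brou\'e \cite{Broue}, algebras $A$ and $B$ are called
\emph{stably equivalent of Morita type} if there are bimodules ${}_AM_B$ and
${}_BN_A$, projective on each side, such that
\[
M\otimes_BN\simeq A\oplus P,\qquad N\otimes_AM\simeq B\oplus Q
\]
with projective bimodules $P$ and $Q$. Derived equivalent self-injective algebras
are related in this way. For a derived equivalence it is immediate that the
number of simple modules is preserved. For a stable equivalence the corresponding
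statement is a conjecture of Auslander and Reiten.

The tame blocks of group algebras belong to Erdmann's classes of algebras of
dihedral, semi-dihedral and quaternion type \cite{Erdmann}, and Holm
\cite{Holm,Holmhabil} listed representatives of these up to derived equivalence.
Zhou and Zimmermann \cite[Theorem 7.1]{ZZ} proved that a stable equivalence of
Morita type preserves the type, the number of simple modules and most of the
parameters in Holm's list. Taillefer \cite{Taillefer} went on to separate further
scalars by computing $HH^1$, and this completed the dihedral case.

The proof in \cite{ZZ} has two demanding parts. The first compares algebras with
two and with three simple modules through their stable centres. These depend on
the characteristic and on the divisibility of the parameters, which leads to
many cases. The second is the dihedral case, where Pogorza\l y's work
\cite{Pog} on stable equivalences of special biserial algebras is invoked. That
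work was later found to need correction \cite{AIP,AZ1}. What is required of it is
now available from Antipov and Zvonareva \cite{AZ1} and from Chen, Li, Liu and
Xing \cite{CLLX,LCLX}, by a study of Auslander--Reiten components or of maximal
tori of outer automorphism groups.

We replace each part by an elementary argument. For every algebra $A$ in Holm's
list, and in every characteristic, the centre modulo the Reynolds ideal has the
form
\[
K[x_1,\dots,x_n]/(x_i^{m_i},\ x_ix_j\ (i\ne j)).
\]
If $A$ has $\ell$ simple modules and Cartan matrix $C_A$, then, apart from two
dihedral families which are easily set aside,
\begin{equation}\label{formula}
\det C_A=2^{\ell-1}\,m_1\cdots m_n .
\end{equation}
This gives $\ell$ and the integer parameters at once. For the dihedral scalars we
show that the codimension of the radical preserving derivations among all
derivations is an invariant. It can be read off from the relations in a few
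lines, and it also recovers Taillefer's completion of the dihedral case.

Both the Cartan determinant and the centre modulo the Reynolds ideal are already
used in \cite{ZZ}; the simplification comes from comparing them through
\eqref{formula}. The idea of separating scalars by $HH^1$ is Taillefer's.
Radical preserving derivations were studied by Eisele and Raedschelders
\cite{ER}, who proved Morita invariance; we have not found the stable invariance
of their codimension in the literature. We take as given the list of Erdmann and
Holm with its standard bases, and the general facts collected in
Theorem~\ref{general}. No result of \cite{ZZ} is used.

Section~\ref{invariants} establishes the invariants, and Section~\ref{list}
describes the algebras. In Section~\ref{centres} we prove \eqref{formula} and
separate the families. Section~\ref{scalars} deals with the dihedral scalars. The
classification is Theorem~\ref{main} in Section~\ref{final}.

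\section{Stable invariants}\label{invariants}

Throughout, $K$ is an algebraically closed field, algebras and modules are finite
dimensional, and $J=\rad A$. We write $A\sim B$ if $A$ and $B$ are stably
equivalent of Morita type, and then $M,N,P,Q$ are as in the introduction.

\begin{Thm}\label{general}
Let $A$ and $B$ be indecomposable non-simple algebras.
\begin{enumerate}
\item If $A$ and $B$ are self-injective and derived equivalent, then $A\sim B$
\textup{(Keller--Vossieck \cite{KV}, Rickard \cite{Rickard})}.
\item If $A\sim B$ and $A$ is symmetric, then so is $B$
\textup{(Liu \cite[Corollary 2.4]{Liu})}.
\item If $A\sim B$, then $A$ and $B$ have the same representation type
\textup{(Krause \cite{Krause})}. If they are also self-injective of infinite
type, their stable Auslander--Reiten quivers are isomorphic
\textup{\cite[X.1]{ARS}}.
\end{enumerate}
\end{Thm}

Let $G_0^{st}(A)$ be the Grothendieck group $G_0(A)$ modulo the classes of the
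projective modules. It is the cokernel of $C_A$, so it is finite exactly when
$\det C_A\neq0$, and then its order is $|\det C_A|$.

\begin{Prop}[Xi \cite{Xi}]\label{cartan}
If $A\sim B$, then $G_0^{st}(A)\simeq G_0^{st}(B)$.
\end{Prop}

\begin{proof}
The functors $M\otimes_B-$ and $N\otimes_A-$ are exact, preserve projectives, and
are mutually inverse up to projective summands.
\end{proof}

The Reynolds ideal of a symmetric algebra is $R(A)=Z(A)\cap\soc A$. The next
statement is known in positive characteristic and for non-singular Cartan
matrices \cite{KLZ,ZZ}. We give a direct proof which needs neither assumption.

\begin{Prop}\label{reynolds}
If $A\sim B$ and both are symmetric, then $Z(A)/R(A)\simeq Z(B)/R(B)$ as
algebras.
\end{Prop}

\begin{proof}
Let $\mathcal C(A)$ be the category of $A$-bimodules modulo the ideal of maps
which factor through some $U\otimes_KU'$, with $U$ a left and $U'$ a right
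module. The functors $N\otimes_A-\otimes_AM$ and $M\otimes_B-\otimes_BN$ preserve
bimodules of this form. A tensor product of bimodules in which one factor is
projective is a summand of a bimodule of this form. Hence the two functors induce
inverse equivalences between $\mathcal C(A)$ and $\mathcal C(B)$, and $A$ goes to
$B\oplus Q\simeq B$. It remains to show that $\End_{\mathcal C(A)}(A)=Z(A)/R(A)$.

Multiplication by $z\in R(A)$ factors through $A/J\simeq\bigoplus_S
S\otimes_KS^*$, where $S$ runs through the simple modules, so it vanishes in
$\mathcal C(A)$. Conversely, let $z=gf(1)$ for bimodule maps
$f\colon A\to U\otimes_KU'$ and $g\colon U\otimes_KU'\to A$, and write
$f(1)=\sum u_i\otimes u_i'$. Let $\tau$ be a symmetrising form on $A$, and put
\[
\varphi(u)=\sum_i\tau\bigl(g(u\otimes u_i')\bigr)\,u_i\qquad(u\in U).
\]
Since $\tau$ is symmetric and $af(1)=f(1)a$ for $a\in A$, the map $\varphi$ is
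$A$-linear. The trace of $a\varphi$ on $U$ is
$\sum_i\tau(g(au_i\otimes u_i'))=\tau(az)$. For $a\in J$ the map $a\varphi$ is
nilpotent. So $\tau$ vanishes on the left ideal $Jz$, and $Jz=0$.
\end{proof}

Let $\nu(A)$ be the codimension, in the space of all derivations of $A$, of the
derivations $\partial$ with $\partial(J)\subseteq J$. Inner derivations preserve
$J$, so $\nu(A)$ is also the codimension of the corresponding subspace
$HH^1_{\rad}(A)$ of $HH^1(A)$.

The class of $\partial$ in $HH^1(A)$ is represented by the bimodule extension
\[
E_\partial\colon\quad 0\to A\to A\oplus A\to A\to0,\qquad
a(x,y)b=(axb+\partial(a)yb,\ ayb).
\]
For a module $U$, the sequence $E_\partial\otimes_AU$ splits if and only if there
is $h\in\End_K(U)$ such that $\partial(a)$ acts as the commutator $[a,h]$ for all
$a$. In this case we say that $\partial$ is \emph{inner on $U$}. This always
holds when $U$ is projective.

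\begin{Lem}\label{inner}
If $\partial(J)\subseteq J$, then $\partial$ is inner on all simple modules.
Conversely, if $\partial$ is inner on a set of modules whose classes generate
$G_0(A)$, then $\partial(J)\subseteq J$.
\end{Lem}

\begin{proof}
The first claim holds because all derivations of $A/J$ are inner. In the second,
each $\partial(a)$ has trace zero on the given modules, and hence on all modules
by additivity. By the Leibniz rule $\partial(J)+J$ is a two-sided ideal. Its
elements have trace zero on every simple module, so its image in the product of
matrix algebras $A/J$ is zero.
\end{proof}

\begin{Prop}\label{nu}
If $A\sim B$ and both are self-injective, then $\nu(A)=\nu(B)$.
\end{Prop}

\begin{proof}
The bimodule $Q$ is projective and injective. So the exact functor
$N\otimes_A-\otimes_AM$ induces a linear map
\[
\theta\colon HH^1(A)\longrightarrow
\Ext^1_{B\otimes B^{op}}(B\oplus Q,B\oplus Q)=HH^1(B).
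\]
Suppose that $\theta[\partial]\in HH^1_{\rad}(B)$, and let $S$ be a simple
$B$-module. By Lemma~\ref{inner} the sequence
$N\otimes_AE_\partial\otimes_AM\otimes_BS$ splits. Applying $M\otimes_B-$ and
passing to a direct summand, we see that $\partial$ is inner on $M\otimes_BS$.
These modules and the projective modules generate $G_0(A)$ by the proof of
Proposition~\ref{cartan}, so $\partial(J)\subseteq J$. Thus
$\theta^{-1}(HH^1_{\rad}(B))\subseteq HH^1_{\rad}(A)$, which gives
$\nu(A)\le\nu(B)$. The other inequality follows by symmetry.
\end{proof}

\section{Algebras of dihedral, semi-dihedral and quaternion type}\label{list}

An algebra is of one of these types if it is indecomposable, symmetric and tame
of infinite type, its Cartan matrix is non-singular, and its stable
Auslander--Reiten quiver has the components prescribed for that type in
\cite{Erdmann}.

\begin{Thm}[Erdmann \cite{Erdmann}, Holm \cite{Holm,Holmhabil}]\label{holm}
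Every algebra of dihedral, semi-dihedral or quaternion type is derived equivalent
to an algebra in the corresponding part of the following list. A star means that
$K$ has characteristic two.
\end{Thm}

{\small
\[
\begin{array}{l|l|l}
\text{type}&\text{algebra}&\text{parameters}\\ \hline
\text{dihedral}
&A_1(m,n)&m\ge n\ge2,\ m+n>4\\
&C_1,\ \ B_1\,{}^*&\\
&D(1\cA)_1^k,\ \ D(1\cA)_2^k(d)\,{}^*&k\ge2,\ d\in\{0,1\}\\
&D(2\cB)^{k,s}(0),\ \ D(2\cB)^{k,s}(1)\,{}^*&k\ge s\ge1\\
&D(3\cK)^{a,b,c}&a\ge b\ge c\ge1\\
&D(3\cR)^{k,s,t,u}&s\ge t\ge u\ge k\ge1,\ t\ge2\\ \hline
\text{semi-dihedral}
&SD(1\cA)_1^k,\ \ SD(1\cA)_2^k(c,d)\,{}^*&k\ge2,\ (c,d)\ne(0,0)\\
&SD(2\cB)_1^{k,s}(c)&k\ge1,\ s\ge2,\ c\in\{0,1\}\\
&SD(2\cB)_2^{k,s}(c)&k\ge1,\ s\ge2,\ k+s\ge4,\ c\in\{0,1\}\\
&SD(3\cK)^{a,b,c}&a\ge b\ge c\ge1,\ a\ge2\\ \hline
\text{quaternion}
&Q(1\cA)_1^k,\ \ Q(1\cA)_2^k(c,d)\,{}^*&k\ge2,\ (c,d)\ne(0,0)\\
&Q(2\cB)_1^{k,s}(a,c)&k\ge1,\ s\ge3,\ a\ne0\\
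&Q(3\cK)^{a,b,c}&a\ge b\ge c\ge1,\ b\ge2,\ (a,b,c)\ne(2,2,1)\\
&Q(3\cA)_1^{2,2}(d)&d\notin\{0,1\}
\end{array}
\]}

We sort these basic symmetric algebras into five families, across the types. The
description is modelled on that of Brauer graph algebras and of the hybrid
algebras of Erdmann and Skowro\'nski \cite{ES}. Paths are read from left to
right, and redundant arrows are allowed. The arrows are partitioned into
\emph{cycles} $w$, each with a multiplicity $m_w$; we write $(w;m_w)$. A
\emph{full path} is the $m_w$-th power of a rotation of $w$. Two full paths start
at each vertex. They are equal in the algebra, except in $Q(3\cA)_1^{2,2}(d)$,
where they are proportional.

\medskip\noindent\emph{Family $A_1$.}
There are two loops $X,Y$, with cycles $(X;m)$, $(Y;n)$, and $XY=YX=0$.

\medskip\noindent\emph{Family $1\cA$.}
There are two loops $X,Y$ at a vertex $0$, with the single cycle $(XY;k)$. Put
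\[
V=(XY)^{k-1}X,\qquad W=(YX)^{k-1}Y,\qquad\omega=(XY)^k .
\]
The relations are
\[
X^2=pW+c\,\omega,\qquad Y^2=qV+d\,\omega,\qquad (XY)^kX=(YX)^kY=0,
\]
with $(p,q)=(0,0),(1,0),(1,1)$ in dihedral, semi-dihedral and quaternion type
respectively. The lower index $1$ in the list means $c=d=0$, and
$D(1\cA)^k_2(d)$ has $c=1$. The algebras $C_1$ and $B_1$ are the dihedral cases
$k=1$, $d=0$, with $c=0$ and $c=1$ respectively.

\medskip\noindent\emph{Family $2\cB$.}
There are arrows $\beta\colon0\to1$, $\gamma\colon1\to0$ and loops $\alpha$ at
$0$ and $\eta$ at $1$, with cycles $(\alpha\beta\gamma;k)$, $(\eta;s)$. Put
$X=\alpha$, $Y=\beta\gamma$, and define $V,W,\omega$ as above. Then
\[
\alpha^2=pW+c\,\omega,\quad\beta\eta=qV\beta,\quad\eta\gamma=q\gamma V,\quad
\gamma\beta=q\eta^{s-1},\quad\alpha^2\beta=\gamma\alpha^2=0,
\]
with $(p,q)=(0,0),(1,0),(0,1),(a,1)$ for $D(2\cB)$, $SD(2\cB)_1$, $SD(2\cB)_2$,
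$Q(2\cB)_1$ respectively. Note that $q=1$ implies $s\ge2$ and $k+s\ge4$.

\medskip\noindent\emph{Family $3\cK$.}
The arrows are $\beta\colon0\to1$, $\delta\colon1\to2$, $\lambda\colon2\to0$ and
their respective opposites $\gamma,\eta,\kappa$. The cycles are
$(\beta\gamma;a)$, $(\kappa\lambda;b)$, $(\delta\eta;c)$, and
\begin{align*}
\beta\delta&=p(\kappa\lambda)^{b-1}\kappa,&
\delta\lambda&=p(\gamma\beta)^{a-1}\gamma,&
\lambda\beta&=p(\eta\delta)^{c-1}\eta,\\
\eta\gamma&=q(\lambda\kappa)^{b-1}\lambda,&
\kappa\eta&=q(\beta\gamma)^{a-1}\beta,&
\gamma\kappa&=q(\delta\eta)^{c-1}\delta,
\end{align*}
with $(p,q)$ as in family $1\cA$. We include $Q(3\cA)_1^{2,2}(d)$ here: take
$(a,b,c)=(2,2,1)$, $p=q=1$, and multiply the two right-hand sides in the first
column by $d$. Eliminating $\delta=\gamma\kappa$ and $\eta=\lambda\beta$ gives
its usual relations, up to the names of the arrows.

\medskip\noindent\emph{Family $3\cR$.}
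There are an oriented triangle $\beta\delta\lambda$ and a loop $\alpha_i$ at each
vertex, with cycles $(\beta\delta\lambda;k)$, $(\alpha_0;s)$, $(\alpha_1;t)$,
$(\alpha_2;u)$. The product of two arrows from different cycles is zero.

\medskip
In dihedral type these relations and the equality of full paths define the
algebra. In the other types we only use that they hold. We also use the standard
bases, which are part of the description of these algebras in
\cite{Erdmann,Holmhabil} (see also \cite{ES} and \cite[\S1.1]{Taillefer}):
\begin{quote}
\emph{Each full path starting at $i$ spans the socle of $e_iA$. One such path,
together with $e_i$ and the non-empty proper initial segments of the two full
paths starting at $i$, forms a basis of $e_iA$.}
\end{quote}
Counting basis elements gives $C_A=\sum_wm_wv_wv_w^T$, where the column vector
$v_w$ records how often $w$ visits each vertex. In the order of the families, the
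Cartan matrices are
{\small
\[
(m+n),\quad(4k),\quad
\begin{pmatrix}4k&2k\\2k&k+s\end{pmatrix},\quad
\begin{pmatrix}a+b&a&b\\a&a+c&c\\b&c&b+c\end{pmatrix},\quad
\begin{pmatrix}k+s&k&k\\k&k+t&k\\k&k&k+u\end{pmatrix}.
\]}

\section{Centres and Cartan data}\label{centres}

For a tuple $\mm=(m_1,\dots,m_n)$ of positive integers put
\[
\Lambda(\mm)=K[x_1,\dots,x_n]/(x_i^{m_i},\ x_ix_j\ (i\ne j)).
\]
For $j\ge1$ the dimension of $\rad^j\Lambda(\mm)/\rad^{j+1}\Lambda(\mm)$ is the
number of $i$ with $m_i>j$. So $\Lambda(\mm)$ determines, up to order, the
entries of $\mm$ greater than $1$. For an algebra $A$ in the list we define
$\mm(A)$ by the following table, and we let $r(A)$ be $\det C_A$ divided by the
product of the entries of $\mm(A)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c||c|c|c}
\text{family}&\mm(A)&\det C_A&r(A)\\ \hline
1\cA&(k,2,2)&4k&1\\
2\cB&(k,s,2)&4ks&2\\
3\cK&(a,b,c)&4abc&4\\ \hline
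A_1&(m,n)&m+n&\frac1m+\frac1n\\
3\cR&(k,s,t,u)&stu+k(st+su+tu)&\frac1k+\frac1s+\frac1t+\frac1u
\end{array}
\]
The first three rows, together with the next proposition, are formula
\eqref{formula}. Bases of the centres go back to \cite{Erdmann,Holmhabil}, and
closely related computations are in \cite[\S5]{ZZ}, \cite{AZ2} and \cite{LCLX}.
We give a full proof because the small parameters need some care.

\begin{Prop}\label{centre}
For every algebra $A$ in the list, $Z(A)/R(A)\simeq\Lambda(\mm(A))$.
\end{Prop}

\begin{proof}
We first note some zero products. In family $2\cB$ the relations
$\alpha^2\beta=\gamma\alpha^2=0$ give $\alpha V\beta=\gamma V\alpha=0$, and hence
\begin{equation}\label{zero2}
\alpha\beta\eta=\eta\gamma\alpha=\beta\eta^2=\eta^2\gamma=0,\qquad
\alpha\beta\gamma\beta=\gamma\beta\gamma\alpha=0 .
\end{equation}
In both $1\cA$ and $2\cB$ we have
\begin{equation}\label{zero1}
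X^2Y=YX^2=XY^2=Y^2X=0 .
\end{equation}
For $2\cB$ this follows from the above. For $1\cA$ it is clear if $k=1$. If
$k\ge2$, let $I$ be the ideal generated by these four words. Then
$X^2Y=p(YX)^{k-1}Y^2\in JI$, and likewise for the other three, so
$I\subseteq JI+IJ$ and $I=0$.

\smallskip\noindent\emph{The upper bound.}
As $A$ is basic, the span $[A,A]$ of the commutators lies in $J$. With respect to
a symmetrising form, $Z(A)=[A,A]^\perp$ and $\soc A=J^\perp$. So $R(A)=\soc A$
and $\dim Z(A)/R(A)=\dim J/[A,A]$.

Modulo $[A,A]$, non-closed paths vanish and closed paths may be rotated. In
particular all full paths become proportional. So the powers of rotations of
cycles span a space of dimension at most $1+\sum_w(m_w-1)$. The only other closed
basis paths in $J$ are $(XY)^iX$ and $(YX)^iY$, in the families $1\cA$ and
$2\cB$. For $i\ge1$ they have a rotation which is zero by \eqref{zero1}. This
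leaves $X$ and $Y$, and in $2\cB$ the path $Y\equiv\gamma\beta=q\eta^{s-1}$ has
already been counted. Thus $\dim Z(A)/R(A)\le\dim\Lambda(\mm(A))$.

\smallskip\noindent\emph{The generators.}
It now suffices to find, for each entry $m_i>1$ of $\mm(A)$, a central element
$z_i\in J$ such that $z_i^{m_i}$ and $z_iz_j$ $(i\ne j)$ lie in the socle, while
the $z_i^h$ $(1\le h<m_i)$ are linearly independent modulo the socle. Write $z_w$
for the sum of the rotations of a cycle $w$.

(a) \emph{Families $A_1$, $3\cR$, and $3\cK$ except for quaternion type with
$c=1$.} We claim that the product, in either order, of a rotation of $w$ and an
arrow not on $w$ is zero. For $A_1$ and $3\cR$ this follows at once from the
relations. For $3\cK$ there are twelve such paths, a typical one being
\[
\gamma\beta\cdot\delta=p\,\gamma\kappa(\lambda\kappa)^{b-1}.
\]
If $q=0$, each of them contains one of the zero paths
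$\eta\gamma,\kappa\eta,\gamma\kappa$ after at most one substitution. If $p=q=1$
and $a,b,c\ge2$, one substitution turns each of them into a longer path
containing another of the twelve, so they lie in all powers of $J$. This proves
the claim. Hence the $z_w$ are central, $z_wz_{w'}=0$ for $w\ne w'$, and $z_w^h$
is the sum of the $h$-th powers of the rotations of $w$. So the $z_w$ are as
required.

(b) \emph{Family $3\cK$, quaternion type, $c=1$.} Here $a,b\ge2$. Put $d=1$ for
$Q(3\cK)^{a,b,1}$. The arrows $\beta,\gamma,\kappa,\lambda$ generate $J$ and
satisfy
\begin{align*}
\beta\gamma\kappa&=d(\kappa\lambda)^{b-1}\kappa,&
\lambda\beta\gamma&=d(\lambda\kappa)^{b-1}\lambda,\\
\gamma\kappa\lambda&=(\gamma\beta)^{a-1}\gamma,&
\kappa\lambda\beta&=(\beta\gamma)^{a-1}\beta .
\end{align*}
These equations say that $x=z_{\beta\gamma}+d(\lambda\kappa)^{b-1}$ and
$y=z_{\kappa\lambda}+(\gamma\beta)^{a-1}$ are central. The product
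$xy=(\beta\gamma)^a+(\gamma\beta)^a+d(\lambda\kappa)^b$ lies in the socle. For
$h\ge2$ we have $x^h\equiv z_{\beta\gamma}^h$ and $y^h\equiv z_{\kappa\lambda}^h$
modulo the socle. Independence is seen in $e_0Ae_0$.

(c) \emph{Family $1\cA$.} Take $z=XY+YX$, $V$ and $W$. By \eqref{zero1}, $z$ is
central and $z^h=(XY)^h+(YX)^h$. We have $VY=YV=\omega$, and $VX=XV$ equals $0$
if $k\ge2$ and $c\,\omega$ if $k=1$. So $V$ is central and $VJ\subseteq\soc A$.
The same holds for $W$. Independence is clear from the basis.

(d) \emph{Family $2\cB$.} Take $z=z_{\alpha\beta\gamma}$, $v=\eta+qV$ and $W$. By
\eqref{zero2} and $\alpha^2\beta=\gamma\alpha^2=0$, the element $z$ is central,
$z^h$ is the sum of the $h$-th powers of the three rotations, and
$zv=q\,\omega\alpha=0$.

The element $v$ is central because $\beta\eta=qV\beta$, $\eta\gamma=q\gamma V$
and $V\alpha=\alpha V$. We have $v^s=\eta^s+qV^s$, and this lies in the socle.
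Indeed, if $q=1$, then either $k,s\ge2$ and $V^2=0$, or $k=1$, $s\ge3$ and
$V^3=p\,\omega$.

Finally $W\alpha=\alpha W=\omega$, and $W\beta=\gamma W=0$ by \eqref{zero2}; for
$k=1$ we use here that $q=0$ or $s\ge3$. So $W$ is central and
$WJ\subseteq\soc A$. The required powers of $z$ and $v$ have independent
components in $e_1Ae_1$ modulo the socle, while $W\in e_0Ae_0$ is not in the
socle.
\end{proof}

\begin{Prop}\label{separate}
Let $L\sim L'$ be algebras in the list. Then they belong to the same family, and
$\mm(L)=\mm(L')$ up to order.
\end{Prop}

\begin{proof}
By Propositions \ref{cartan}, \ref{reynolds} and \ref{centre}, the Cartan
determinants agree, and so do the entries greater than $1$ of $\mm(L)$ and
$\mm(L')$. Hence $r(L)=r(L')$. On the families $A_1$, $1\cA$, $2\cB$, $3\cK$ we
have $r<1$, $r=1$, $r=2$, $r=4$ respectively, so these are separated from each
other.

Suppose that $L=D(3\cR)^{k,s,t,u}$ and that $L'$ is in another family. Then
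$\mm(L')$ has at most three entries, so $k=1$ and $1<r(L)\le3$. Therefore $L'$ is
in family $2\cB$ and $\frac1s+\frac1t+\frac1u=1$. As $2$ is an entry of
$\mm(L')$, the triple $(s,t,u)$ is $(4,4,2)$ or $(6,3,2)$. The Cartan matrices
give
\[
\begin{array}{c||c|c}
(s,t,u)&G_0^{st}(L)&G_0^{st}(L')\\ \hline
(4,4,2)&\Z/2\oplus\Z/32&\Z/8\oplus\Z/8\\
(6,3,2)&\Z/72&\Z/3\oplus\Z/24
\end{array}
\]
which contradicts Proposition~\ref{cartan}. So the families agree. The two tuples
then have the same length, and hence also the same number of entries equal to
$1$.
\end{proof}

\section{The scalars in dihedral type}\label{scalars}

\begin{Prop}\label{values}
Let $K$ have characteristic two. Then
\[
\nu(C_1)=\nu(D(1\cA)_1^k)=2,\qquad\nu(B_1)\le1,\qquad\nu(D(1\cA)_2^k(d))=1-d,
\]
\[
\nu(D(2\cB)^{k,s}(0))\ge1,\qquad\nu(D(2\cB)^{k,s}(1))=0 .
\]
\end{Prop}

\begin{proof}
Modulo inner derivations we may assume that $\partial(e_i)=0$ for all $i$, so
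that $\partial$ preserves each $e_iAe_j$. Then $\partial(J)\subseteq J$ if and
only if $\partial$ sends each loop into $J$. So $\nu$ is the dimension of the
space of possible constant terms of $\partial$ on the loops.

\smallskip\noindent\emph{Upper bounds.}
Let $c=1$, in either family, so that $X^2=XW$. Applying $\partial$ gives
$\partial(X)W\in XA+AX$. Write $\partial X=\mu e_0+x$ with $\mu\in K$ and
$x\in e_0Je_0$. Since $xW\in K\omega\subseteq XA$, we get $\mu W\in XA+AX$. This
space is spanned by the basis paths which begin or end with $X$, and $W$ is not
one of them. So $\partial X\in J$. In family $1\cA$, exchanging $X$ and $Y$ shows
that $d=1$ forces $\partial Y\in J$.

In family $2\cB$ we always have $\partial\eta\in J$ (compare \cite[\S2]{ER}).
Indeed, $\beta\eta=0$ and $\partial\beta\in e_0Ae_1=e_0A\beta$ give
$\beta\,\partial\eta=0$, so $\partial\eta$ is not a unit of $e_1Ae_1$.

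\smallskip\noindent\emph{Lower bounds.}
Suppose that all scalars are zero, in either family. Put $\partial X=e_0$ and let
$\partial$ vanish on the other arrows. Then $\partial(X^2)=2X=0$. Deleting an
inner letter $X$ from a full path produces $Y^2=0$ or $\gamma\beta=0$. So
$\partial$ sends both $(XY)^k$ and $(YX)^k$ to $W$, and it sends
$(\gamma\alpha\beta)^k$ to $0$. The remaining relations do not involve $X$ or
follow from those considered. Thus $\partial$ is a derivation. In family $1\cA$
we obtain a second one by exchanging $X$ and $Y$.

For $D(1\cA)_2^k(0)$ put $\partial X=(YX)^{k-1}$ and $\partial Y=1$. Then
$\partial(Y^2)=0$, and $\partial(X^2)=V$ by \eqref{zero1}. Also
$\partial((XY)^k)=\partial((YX)^k)=V$, the term $V$ arising from the deletion of
the outer $Y$. Every other term vanishes by \eqref{zero1}, or contains $Y^2=0$,
or is an alternating word of length $4k-3>2k$. Finally
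$\partial((XY)^kX)=VX=0$ and $\partial((YX)^kY)=VY+\omega=0$. So $\partial$ is a
derivation.
\end{proof}

\section{The main theorem and concluding remarks}\label{final}

The following is \cite[Theorem 7.1]{ZZ}. In part (3) that theorem leaves the pair
$D(1\cA)_2^k(0)$, $D(1\cA)_2^k(1)$ undecided; it was first separated in
\cite{Taillefer}.

\begin{Thm}\label{main}
Let $K$ be an algebraically closed field, and let $A$ and $B$ be indecomposable
$K$-algebras which are stably equivalent of Morita type. Suppose that $A$ is of
dihedral, semi-dihedral or quaternion type.
\begin{enumerate}
\item The algebra $B$ is of the same type as $A$.
\item The algebras $A$ and $B$ have the same number $\ell$ of simple modules.
\item If $A$ is of dihedral type, then it is stably equivalent of Morita type to
exactly one dihedral algebra in the list of Theorem~\ref{holm}, and this algebra
has $\ell$ simple modules.
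\item If $A$ is of semi-dihedral or quaternion type, then it is stably equivalent
of Morita type to an algebra of that type in the list with $\ell$ simple modules.
Two such algebras in the list which are stably equivalent of Morita type have
\begin{itemize}
\item the same parameter $k$, if $\ell=1$;
\item the same unordered pair $\{k,s\}$, if $\ell=2$;
\item the same triple $(a,b,c)$, if $\ell=3$, where $Q(3\cA)_1^{2,2}(d)$ has the
triple $(2,2,1)$.
\end{itemize}
In particular, in semi-dihedral type with $\ell=3$ the algebra in the list is
unique.
\end{enumerate}
\end{Thm}

\begin{proof}
For (1) we argue as in \cite{ZZ}. The algebra $B$ is not simple, as its stable
category is non-zero. Each condition in the definition of the type passes from
$A$ to $B$, by Theorem~\ref{general} and Proposition~\ref{cartan}.

By Theorem~\ref{holm}, $A$ and $B$ are derived equivalent to algebras $L$ and
$L'$ of that type in the list. Derived equivalences preserve the number of simple
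modules, and $L\sim A\sim B\sim L'$ by Theorem~\ref{general}(1). This gives the
existence statements in (3) and (4). By Proposition~\ref{separate}, $L$ and $L'$
lie in the same family, which proves (2). The same proposition gives the rest of
(4).

It also shows that two distinct dihedral algebras in the list can be stably
equivalent of Morita type only if $K$ has characteristic two and both lie in one
of the sets
\[
\{C_1,B_1\},\quad\{D(1\cA)_1^k,\,D(1\cA)_2^k(0),\,D(1\cA)_2^k(1)\},\quad
\{D(2\cB)^{k,s}(0),\,D(2\cB)^{k,s}(1)\}.
\]
By Proposition~\ref{values}, the members of each set have pairwise different
values of $\nu$. So Proposition~\ref{nu} completes the proof of (3).
\end{proof}

\begin{Rem}
The statement in \cite{ZZ} also admits $SD(3\cK)^{1,1,1}$. This is a symmetric
Nakayama algebra, and Section~\ref{centres} applies to it without change, so
uniqueness in (4) is not affected by including it.
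\end{Rem}

\begin{Rem}
Like the theorem of Zhou and Zimmermann, Theorem~\ref{main} makes no claim about
the scalars in semi-dihedral and quaternion type, or about $SD(2\cB)_1$ versus
$SD(2\cB)_2$. Partial results on these questions are in \cite[\S7]{ZZ} and
\cite{Taillefer}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AZ1} M. Antipov and A. Zvonareva, \emph{On stably biserial algebras and
the Auslander--Reiten conjecture for special biserial algebras}, Zap. Nauchn.
Sem. POMI 460 (2017), 5--34.

\bibitem{AZ2} M. Antipov and A. Zvonareva, \emph{Brauer graph algebras are closed
under derived equivalence}, arXiv:1908.09645.

\bibitem{AIP} S. Ariki, K. Iijima and E. Park, \emph{Representation type of
finite quiver Hecke algebras of type $A^{(1)}_\ell$ for arbitrary parameters},
Int. Math. Res. Not. (2015), 6070--6135.

\bibitem{ARS} M. Auslander, I. Reiten and S. Smal\o, \emph{Representation theory
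of Artin algebras}, Cambridge University Press, 1995.

\bibitem{Broue} M. Brou\'e, \emph{Equivalences of blocks of group algebras}, in:
Finite dimensional algebras and related topics, Kluwer, 1994, 1--26.

\bibitem{CLLX} P. Chen, N. Li, Y. Liu and B. Xing, \emph{Brauer graph algebras
are closed under stable equivalence of Morita type}, arXiv:2608.14253.

\bibitem{ER} F. Eisele and T. Raedschelders, \emph{On solvability of the first
Hochschild cohomology of a finite-dimensional algebra}, arXiv:1903.07380.

\bibitem{Erdmann} K. Erdmann, \emph{Blocks of tame representation type and
related algebras}, Lecture Notes in Math. 1428, Springer, 1990.

\bibitem{ES} K. Erdmann and A. Skowro\'nski, \emph{Hybrid algebras},
arXiv:2103.05963.

\bibitem{Holm} T. Holm, \emph{Derived equivalence classification of algebras of
dihedral, semidihedral, and quaternion type}, J. Algebra 211 (1999), 159--205.

\bibitem{Holmhabil} T. Holm, \emph{Blocks of tame representation type and related
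algebras: derived equivalences and Hochschild cohomology}, Habilitationsschrift,
Magdeburg, 2001.

\bibitem{KV} B. Keller and D. Vossieck, \emph{Sous les cat\'egories
d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987), 225--228.

\bibitem{KLZ} S. K\"onig, Y. Liu and G. Zhou, \emph{Transfer maps in Hochschild
(co)homology and applications to stable and derived class invariants and the
Auslander--Reiten conjecture}, Trans. Amer. Math. Soc. 364 (2012), 195--232.

\bibitem{Krause} H. Krause, \emph{Stable equivalence preserves representation
type}, Comment. Math. Helv. 72 (1997), 266--284.

\bibitem{LCLX} N. Li, P. Chen, Y. Liu and B. Xing, \emph{Classification of Brauer
graph algebras under stable equivalence of Morita type}, arXiv:2608.22715.

\bibitem{Liu} Y. Liu, \emph{Summands of stable equivalences of Morita type},
Comm. Algebra 36 (2008), 3778--3782.

\bibitem{Pog} Z. Pogorza\l y, \emph{Algebras stably equivalent to selfinjective
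special biserial algebras}, Comm. Algebra 22 (1994), 1127--1160.

\bibitem{Rickard} J. Rickard, \emph{Derived equivalences as derived functors},
J. London Math. Soc. 43 (1991), 37--48.

\bibitem{Taillefer} R. Taillefer, \emph{First Hochschild cohomology group and
stable equivalence classification of Morita type of some tame symmetric
algebras}, arXiv:1706.10044.

\bibitem{Xi} C. Xi, \emph{Stable equivalences of adjoint type}, Forum Math. 20
(2008), 81--97.

\bibitem{ZZ} G. Zhou and A. Zimmermann, \emph{Classifying tame blocks and related
algebras up to stable equivalences of Morita type}, J. Pure Appl. Algebra 215
(2011), 2969--2986; arXiv:1005.0222.

\end{thebibliography}

\end{document}
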